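\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathcal{R}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oZ}{\overline{Z}}

\begin{document}
\title[Optimal embeddings of mixed norm spaces]{A short proof of the optimal embeddings of mixed norm spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Clavero and Soria \cite{CS} on optimal domains and ranges for the embeddings of Fournier and of Algervik and Kolyada, in the setting of rearrangement invariant (r.i.) spaces. All the embeddings come from one pointwise estimate, which we prove using Fubini's theorem and the arithmetic-geometric mean inequality.
\end{abstract}
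\maketitle

\section{Introduction}

The mixed norm spaces $\R(X,Y)$ (see Definition~\ref{def:mixed}) have their origin in the proofs by Gagliardo \cite{Ga} and Nirenberg \cite{Ni} of the Sobolev inequality for $p=1$, which pass through $\R(L^1,L^\infty)$. Fournier \cite{Fo} showed that
\begin{align}\label{eq:F}
\R(L^1,L^\infty)\hookrightarrow L^{n',1}(I^n),
\end{align}
and other approaches were developed by Blei and Fournier \cite{BF} and by Milman \cite{Mi}. Algervik and Kolyada \cite{AK} then used iterated rearrangements to obtain, among other results,
\begin{align}\label{eq:AK}
\R(L^1,L^\infty)\hookrightarrow \R(L^{(n-1)',1},L^1).
\end{align}

Clavero and Soria \cite{CS} found the optimal form of both estimates for general r.i. spaces. Their main result characterizes the embedding
\begin{align}\label{eq:XZ}
\R(X,L^\infty)\hookrightarrow Z(I^n)
\end{align}
and identifies its optimal domain and range \cite[Theorems 5.1, 5.3 and 5.6]{CS}. They also determined, for $n\ge3$, the optimal range in
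\begin{align}\label{eq:XY}
\R(X,L^\infty)\hookrightarrow \R(Y,L^1)
\end{align}
\cite[Theorem 4.12]{CS}. Applications to Sobolev embeddings appear in \cite{CS2}.

In \cite{CS}, the proof of \eqref{eq:XZ} uses essential projections and quotes the Loomis-Whitney inequality \cite{LW}. The proof of \eqref{eq:XY} is separate: it quotes \eqref{eq:AK} and interpolates, after estimating the $K$-functionals of two couples of mixed norm spaces. Optimality is tested on radial functions, which requires truncation and dilation arguments.

Here we prove these four theorems, under the same hypotheses, without any of those tools. We use three observations. First, the uniform density on a set is a product of one-dimensional conditional densities, and the arithmetic-geometric mean inequality for these factors gives the pointwise estimate behind \eqref{eq:XZ}. Second, after one variable is integrated out, \eqref{eq:XY} follows from the same estimate in dimension $n-1$. Third, functions of $\max_i x_i$ give equality in that estimate, which settles optimality. Both \eqref{eq:F} and \eqref{eq:AK} (for $n\ge3$) come out as special cases.

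Several ingredients are due to others. The pointwise estimate is a known consequence of the Loomis-Whitney inequality; see \cite{Fo} and the proof of \cite[Theorem~5.1]{CS}. Our proof of it adapts the argument of Knothe \cite{Kn} and Gromov \cite{Gr} for the Brunn-Minkowski and isoperimetric inequalities, although no transport map has to be constructed. A transport proof of an inequality of Loomis-Whitney type is given in \cite{CGS}. Functions whose level sets are cubes were already used by Fournier \cite{Fo}. Our contribution is the shorter route, and in particular the reduction of \eqref{eq:XY} to one dimension less, for which we know no earlier reference.

Section~\ref{sec:prelim} lists the textbook facts on r.i. spaces that we use. Section~\ref{sec:mixed} contains the pointwise estimate and its extremal functions. Section~\ref{sec:between} treats \eqref{eq:XY} (Theorem~\ref{thm:mixed}). In Section~\ref{sec:fournier} we characterize \eqref{eq:XZ} (Theorem~\ref{thm:criterion}) and obtain the optimal domain (Theorem~\ref{thm:domain}) and the optimal range (Theorem~\ref{thm:range}).

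As for notation, $p'=p/(p-1)$, and $\hookrightarrow$ denotes a continuous inclusion. We write $A\lesssim B$ when $A\le CB$ with $C$ independent of the functions involved, and $A\approx B$ when also $B\lesssim A$. ``Decreasing'' is meant in the wide sense.

\section{Preliminaries}\label{sec:prelim}

We take $I=(0,1)$. This loses nothing: \cite[Theorem 4.12]{CS} is stated for $|I|=1$, and the statements of Section~\ref{sec:fournier} pass to an interval of length $\ell$ by an affine change of variables, since $(\ell^{n-1}t)^{n'}=\ell^nt^{n'}$.

For $f$ measurable on $I^d$, let $\lambda_f(\alpha)=|\{|f|>\alpha\}|$. The decreasing rearrangement $f^*$ is determined by
\begin{align}\label{eq:rearr}
f^*(t)\le\alpha\iff\lambda_f(\alpha)\le t,\qquad \alpha\ge0,\ t>0.
\end{align}
We put $f^{**}(t)=t^{-1}\int_0^tf^*(s)\,ds$, and write $g\prec f$ if $g^{**}\le f^{**}$ on $(0,1)$.

An r.i. space $X(I^d)$ is given by a norm which depends only on $f^*$, is monotone in $|f|$, is finite on constants, dominates a positive multiple of the $L^1$ norm, and has the Fatou property: $0\le f_j\uparrow f$ implies $\|f_j\|_X\uparrow\|f\|_X$. We use the following facts from \cite[Chapter II]{BS}.
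\begin{itemize}
\item \emph{Luxemburg representation.} There is an r.i. space $\oX$ on $(0,1)$ such that $\|f\|_X=\|f^*\|_{\oX}$.
\item \emph{Hardy-Littlewood-P\'olya principle.} If $g\prec f$, then $\|g^*\|_{\oX}\le\|f^*\|_{\oX}$.
\item \emph{Hardy's lemma.} If $g\prec f$ and $w\ge0$ is decreasing, then $\int_0^1g^*w\le\int_0^1f^*w$.
\item For $0<t<1$,
\begin{align}\label{eq:sup}
\int_0^tf^*(s)\,ds=\sup_{|B|=t}\int_B|f|.
\end{align}
In particular, $(f+g)^{**}\le f^{**}+g^{**}$.
\end{itemize}

For $\tau>1$, let $E_\tau u(t)=u(t/\tau)$, $0<t<1$. The upper Boyd index of $X$ is
\begin{align*}
\overline\alpha_X=\inf_{\tau>1}\frac{\log\|E_\tau\|_{\oX\to\oX}}{\log\tau}.
\end{align*}
Finally, the Lorentz space $L^{p,q}$ is defined by $\|f\|_{L^{p,q}}=\|t^{1/p-1/q}f^*(t)\|_{L^q(0,1)}$. We consider it for $1<p<\infty$ and $1\le q\le\infty$, or for $p=q=1$. In these cases it is an r.i. space under an equivalent norm.

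\section{Mixed norm spaces}\label{sec:mixed}

From now on $n\ge2$, and $\widehat{x}_k$ denotes the point $x$ with its $k$th coordinate deleted.

\begin{definition}\label{def:mixed}
Let $X(I^{n-1})$ and $Y(I)$ be r.i. spaces. For $f$ measurable on $I^n$, let $\psi_k(f,Y)(\widehat{x}_k)$ be the $Y$ norm of $f$ in the variable $x_k$. The space $\R(X,Y)$ consists of those $f$ for which
\begin{align*}
\|f\|_{\R(X,Y)}=\sum_{k=1}^n\|\psi_k(f,Y)\|_X<\infty.
\end{align*}
\end{definition}

We abbreviate $\psi_kf=\psi_k(f,L^\infty)$. By Fubini's theorem,
\begin{align}\label{eq:major}
|f(x)|\le\psi_kf(\widehat{x}_k)\quad\text{for a.e. }x\in I^n.
\end{align}
The next lemma turns such bounds into an estimate for $f^*$.

\begin{lemma}\label{lem:key}
Let $d\ge2$. Suppose that $f$ is measurable on $I^d$, that $u_1,\dots,u_d\ge0$ are measurable on $I^{d-1}$, and that $|f(x)|\le u_k(\widehat{x}_k)$ a.e., for every $k$. Then,
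\begin{align*}
f^*(t^{d'})\le\max_{1\le k\le d}u_k^*(t),\qquad 0<t<1.
\end{align*}
\end{lemma}

\begin{proof}
Let $\alpha$ be the right-hand side, which we may suppose finite. By \eqref{eq:rearr}, each set $\{u_k>\alpha\}$ lies in a Borel set $A_k$ with $|A_k|\le t$. Up to a null set, $\{|f|>\alpha\}$ is contained in
\begin{align*}
E=\{x\in I^d:\widehat{x}_k\in A_k\text{ for all }k\}.
\end{align*}
So it suffices to prove $|E|\le t^{d'}$, and we may assume $|E|>0$.

Integrate out the variables one at a time:
\begin{align*}
m_0=\chi_E,\qquad m_k=\int_Im_{k-1}\,dx_k,\qquad \rho_k=\frac{m_{k-1}}{m_k}\qquad(1\le k\le d),
\end{align*}
with $\rho_k=0$ where $m_k=0$. We regard these as functions on $I^d$; thus $m_k$ does not depend on $x_1,\dots,x_k$, and $m_d=|E|$. Each $m_k$ is positive a.e. on $E$, because $\int_{\{m_k=0\}}\chi_E=\int_{\{m_k=0\}}m_k=0$. Hence the product telescopes:
\begin{align*}
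\rho_1\cdots\rho_d=1/|E|\quad\text{a.e. on }E.
\end{align*}
Also, $\int_I\rho_k\,dx_k\le1$, and integration over $\widehat{x}_k\in A_k$ gives $\int_E\rho_k\le|A_k|\le t$. By the arithmetic-geometric mean inequality,
\[
|E|^{1/d'}=\int_E(\rho_1\cdots\rho_d)^{1/d}\le\frac1d\sum_{k=1}^d\int_E\rho_k\le t.\qedhere
\]
\end{proof}

Equality is attained by the following functions. For $v\ge0$ decreasing on $(0,1)$ and $d\ge1$, put
\begin{align*}
Q_dv(x)=v\bigl(\max(x_1,\dots,x_d)\bigr),\qquad x\in I^d.
\end{align*}

\begin{lemma}\label{lem:cube}
We have $(Q_dv)^*(t)=v(t^{1/d})$ a.e. If $d\ge2$, then $\psi_k(Q_dv)=Q_{d-1}v$ for every $k$.
\end{lemma}

\begin{proof}
The map $x\mapsto(\max_ix_i)^d$ from $I^d$ to $(0,1)$ preserves measure, which gives the first claim. As a function of $x_k$, $Q_dv$ is decreasing, and it equals $Q_{d-1}v(\widehat{x}_k)$ for $0<x_k\le\max_{i\ne k}x_i$. This gives the second.
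\end{proof}

\section{Embeddings between mixed norm spaces}\label{sec:between}

This section deals with \eqref{eq:XY}. We first check that the candidates for the optimal ranges, here and in Section~\ref{sec:fournier}, are r.i. spaces. The argument is essentially that of \cite[Lemma 4.11]{CS}.

\begin{lemma}\label{lem:norm}
Let $X$ be an r.i. space, $r\ge1$ and $d\ge1$. Then,
\begin{align*}
\|f\|_{X_{[r]}}=\|f^*(t^r)\|_{\oX}
\end{align*}
defines an r.i. space $X_{[r]}(I^d)$.
\end{lemma}

\begin{proof}
We have
\begin{align*}
\int_0^tf^*(s^r)\,ds=\frac1r\int_0^1f^*(s)\,s^{1/r-1}\chi_{(0,t^r)}(s)\,ds,
\end{align*}
and the weight on the right is decreasing. Since $f+g\prec f^*+g^*$, Hardy's lemma gives $(f+g)^*(t^r)\prec f^*(t^r)+g^*(t^r)$. The triangle inequality then follows from the Hardy-Littlewood-P\'olya principle. The other axioms are inherited from $\oX$; for the $L^1$ bound, use $f^*(t^r)\ge f^*(t)$.
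\end{proof}

\begin{theorem}\label{thm:mixed}
Let $n\ge3$. For every r.i. space $X(I^{n-1})$,
\begin{align*}
\R(X,L^\infty)\hookrightarrow\R(X_{[(n-1)']},L^1).
\end{align*}
If $Y(I^{n-1})$ is an r.i. space with $\R(X,L^\infty)\hookrightarrow\R(Y,L^1)$, then $X_{[(n-1)']}\hookrightarrow Y$, and hence $\R(X_{[(n-1)']},L^1)\hookrightarrow\R(Y,L^1)$.
\end{theorem}

\begin{proof}
Write $x=(y,x_n)$, with $y\in I^{n-1}$, and let $f\in\R(X,L^\infty)$. By symmetry, it is enough to estimate $F=\psi_n(f,L^1)$. Integrating \eqref{eq:major} in $x_n$ gives, for $k<n$ and a.e.~$y$,
\begin{align*}
F(y)\le u_k(\widehat{y}_k):=\int_I\psi_kf(\widehat{y}_k,x_n)\,dx_n.
\end{align*}
Since $\int_Bu_k=\int_{B\times I}\psi_kf$ and $|B\times I|=|B|$, formula \eqref{eq:sup} shows that $u_k\prec\psi_kf$. So Lemma~\ref{lem:key}, with $d=n-1$, yields
\begin{align*}
\|F^*(t^{(n-1)'})\|_{\oX}\le\sum_{k<n}\|u_k^*\|_{\oX}\le\sum_{k<n}\|\psi_kf\|_X\le\|f\|_{\R(X,L^\infty)}.
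\end{align*}

For optimality, let $h\in X_{[(n-1)']}(I^{n-1})$, and put $v(s)=h^*(s^{n-1})$ and $g(y,x_n)=Q_{n-1}v(y)$. By Lemma~\ref{lem:cube}, the function $\psi_n(g,L^1)=\psi_ng=Q_{n-1}v$ has rearrangement $h^*(t)$. For $k<n$, the function $\psi_kg(\widehat{y}_k,x_n)=Q_{n-2}v(\widehat{y}_k)$ has rearrangement $h^*(t^{(n-1)'})\ge h^*(t)$. Therefore,
\[
\|h\|_Y\le\|g\|_{\R(Y,L^1)}\lesssim\|g\|_{\R(X,L^\infty)}\le n\|h\|_{X_{[(n-1)']}}.\qedhere
\]
\end{proof}

A change of variables shows that $(L^{p,q})_{[r]}=L^{rp,q}$. This gives the following result, whose case $p=q=1$ is \eqref{eq:AK}.

\begin{corollary}
For $n\ge3$, the smallest space $\R(Y,L^1)$ into which $\R(L^{p,q},L^\infty)$ embeds is $\R(L^{(n-1)'p,q},L^1)$.
\end{corollary}

\section{Fournier embeddings}\label{sec:fournier}

We turn to \eqref{eq:XZ}. By \eqref{eq:major} and Lemma~\ref{lem:key}, now with $d=n$, every measurable $f$ on $I^n$ satisfies
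\begin{align}\label{eq:pointwise}
f^*(t^{n'})\le\sum_{k=1}^n(\psi_kf)^*(t),\qquad0<t<1.
\end{align}

\subsection{Necessary and sufficient conditions}
The embedding is equivalent to an inequality in one variable.

\begin{theorem}\label{thm:criterion}
Two r.i. spaces $X(I^{n-1})$ and $Z(I^n)$ satisfy $\R(X,L^\infty)\hookrightarrow Z(I^n)$ precisely when
\begin{align}\label{eq:criterion}
\|h^*(t^{1/n'})\|_{\oZ}\lesssim\|h\|_X,\qquad h\in X(I^{n-1}).
\end{align}
\end{theorem}

\begin{proof}
If \eqref{eq:criterion} holds, then \eqref{eq:pointwise} gives
\begin{align*}
\|f\|_Z\le\sum_{k=1}^n\|(\psi_kf)^*(t^{1/n'})\|_{\oZ}\lesssim\|f\|_{\R(X,L^\infty)}.
\end{align*}
Conversely, given $h\in X$, let $g=Q_nv$ with $v(s)=h^*(s^{n-1})$. By Lemma~\ref{lem:cube} and the embedding,
\[
\|h^*(t^{1/n'})\|_{\oZ}=\|g\|_Z\lesssim\|g\|_{\R(X,L^\infty)}=n\|h\|_X.\qedhere
\]
\end{proof}

\subsection{The optimal domain}
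Fix an r.i. space $Z(I^n)$ and, for $h$ measurable on $I^{n-1}$, set
\begin{align*}
\|h\|_{X_Z}=\|h^{**}(t^{1/n'})\|_{\oZ}.
\end{align*}
This defines an r.i. space $X_Z(I^{n-1})$: the map $h\mapsto h^{**}$ is sublinear and monotone, preserves increasing limits and positive constants, and $h^{**}\ge\|h\|_{L^1}$ on $(0,1)$. The next lemma is stated without proof in \cite[Lemma 5.2]{CS}. We prove it by the standard dilation argument for the Hardy operator (cf. \cite[Section III.5]{BS}).

\begin{lemma}\label{lem:boyd}
If $\overline\alpha_Z<1/n'$, then $\|h\|_{X_Z}\approx\|h^*(t^{1/n'})\|_{\oZ}$.
\end{lemma}

\begin{proof}
One inequality follows from $h^*\le h^{**}$. For the other, the hypothesis provides $\tau>1$ such that $b=\tau^{-1/n'}$ satisfies $b\|E_\tau\|_{\oZ\to\oZ}<1$. Let $H(t)=h^*(t^{1/n'})$. Splitting the integral at the points $b^j$, we get
\begin{align*}
h^{**}(t^{1/n'})=\int_0^1h^*(st^{1/n'})\,ds\le\sum_{j\ge0}b^jh^*(b^{j+1}t^{1/n'})=\sum_{j\ge0}b^jE_\tau^{j+1}H(t).
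\end{align*}
Now take norms in $\oZ$ and sum the geometric series.
\end{proof}

\begin{theorem}\label{thm:domain}
Let $Z(I^n)$ be an r.i. space such that $\overline\alpha_Z<1/n'$. Then $\R(X_Z,L^\infty)$ embeds into $Z(I^n)$, and every space $\R(X,L^\infty)$ with this property embeds into $\R(X_Z,L^\infty)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:criterion} and Lemma~\ref{lem:boyd}, $\R(X,L^\infty)\hookrightarrow Z$ if and only if $X\hookrightarrow X_Z$. Both assertions follow.
\end{proof}

\subsection{The optimal range}
Finally, we fix the domain and use the spaces of Lemma~\ref{lem:norm}.

\begin{theorem}\label{thm:range}
For every r.i. space $X(I^{n-1})$, the smallest r.i. space into which $\R(X,L^\infty)$ embeds is $X_{[n']}(I^n)$, with norm $\|f^*(t^{n'})\|_{\oX}$.
\end{theorem}

\begin{proof}
Taking norms in \eqref{eq:pointwise} gives $\|f\|_{X_{[n']}}\le\|f\|_{\R(X,L^\infty)}$. Suppose that $Z(I^n)$ is an r.i. space with $\R(X,L^\infty)\hookrightarrow Z$. Given $f\in X_{[n']}(I^n)$, let $g=Q_nv$ with $v(s)=f^*(s^n)$. By Lemma~\ref{lem:cube},
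\[
\|f\|_Z=\|g\|_Z\lesssim\|g\|_{\R(X,L^\infty)}=n\|f\|_{X_{[n']}}.\qedhere
\]
\end{proof}

The choice $X=L^{p,q}$ gives our last statement. For $p=q=1$ it is \eqref{eq:F}, together with its optimality.

\begin{corollary}
The smallest r.i. space into which $\R(L^{p,q},L^\infty)$ embeds is $L^{n'p,q}(I^n)$.
\end{corollary}

\end{document}
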